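# One stalled queue suffices: a short proof that PGAS robustness is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calin, Derevenetc, Majumdar and Meyer proved that robustness of partitioned global address space (PGAS) programs is PSPACE-complete. We give a short, self-contained proof for the same model. The main step shows that non-robustness is always witnessed by a run in which one queue stops being served and every other access happens immediately. Such runs can be simulated without storing any queue. The violation is found by following a single path, with logarithmically many extra bits.

## 1. Introduction

A PGAS program issues asynchronous copies between the memories of cluster nodes. Both the read and the write of a copy may be delayed in unbounded FIFO queues. The program is *robust* if these delays never create a happens-before cycle. We reprove the main theorem of [1].

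**Theorem 1** (Calin, Derevenetc, Majumdar, Meyer). *Robustness of PGAS programs is PSPACE-complete.*

### Previous results

The proof in [1] (see also [2]) has four stages:

1. Rearrange a shortest violation into a four-part normal form.
2. Introduce multiheaded automata, and build a four-headed automaton that generates the normal-form computations.
3. Shorten happens-before cycles so that they visit each process at most once.
4. For each cycle type, intersect a marked version of that automaton with automata that check the edges of the cycle.

I know of no simpler published proof for this model. The closest results for other models are the following.

- Total store ordering has a *locality* property: some violation has only one process delaying accesses [3]. This gives a reduction to reachability under sequential consistency [4].
- Derevenetc, Meyer and Schweizer [5] prove locality for a store-buffer model that they describe as an approximation of PGAS. Its buffered stores already carry their values, so it has no delayed reads.
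- Abdulla, Atig, Rajanbabu and Spengler [6] prove that robustness for a related RDMA model is EXPSPACE-complete, and PSPACE-complete without polling. They use a two-part normal form and simulate both parts in parallel.
- Conrado, Spengler, Atig and Pavlogiannis [7] prove a PSPACE bound for all prefix-closed memory models definable in Kleene algebra with tests. They use bounded pathwidth and automata on path decompositions. A proof of Theorem 1 by this route would need that machinery and an encoding of copies, queues and barriers.

### What is new

Theorem 3 below shows that one stalled queue always suffices in the exact model of [1]. Its proof takes the first step that closes a cycle and performs one topological sort. The delayed accesses are never simulated, and the cycle is traversed in execution order. This removes the four-part normal form, the multiheaded automata and their closure property, the cycle shortening, and the cycle types.

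Theorem 3 also shows that locality holds for PGAS, contrary to a remark in the introduction of [1].

Several ingredients have precedents:

- Sorting an acyclic happens-before graph goes back to Shasha and Snir [8] and is used in [1].
- Examining the first step that leaves sequential consistency is the idea of borderline executions [9, 10].
- Tracking a path back to a delayed access is done in [4].
- Edges to announced but unperformed accesses appear in database schedulers for predeclared transactions (see [11]).

The only external result used in the proof is Savitch's theorem, NPSPACE = PSPACE [12].

## 2. The model

We restate the definitions of [1].

**Programs.** There are $N$ processes, each running the same finite automaton, whose transitions are labelled by commands. A finite set $D\ni 0$ provides the values, addresses and queue identifiers. Each process has private registers. A *location* is a pair (process, address). All registers and locations initially hold $0$. Expressions depend only on the registers and number of the executing process, and on $N$. The commands are:

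- register assignments, and `assume`, which blocks if its argument is $0$;
- loads and stores on the process's own locations;
- `barrier`, which all processes execute together and which does not wait for queues;
- remote `read` and `write`.

Each remote command requests that a source location $x$ be copied to a destination $y$, so we call both *copies*. The locations $x,y$ and a queue identifier are evaluated when the command is executed.

As in the complexity analysis of [1], the input size $n$ counts the code, $N$ and $|D|$, and expressions can be evaluated in polynomial space.

**Runs.** A *channel* is a pair (process, queue identifier). It has two unbounded FIFO queues, initially empty. There are three kinds of step.

- An **issue** executes a command. A load or store accesses memory in this step. A copy only appends $(x,y)$ to the first queue of its channel. A barrier is a single step of all processes.
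- A **fetch** removes the head $(x,y)$ of a channel's first queue, reads the value $d$ at $x$, and appends $(y,d)$ to its second queue.
- A **delivery** removes the head $(y,d)$ of a second queue and writes $d$ to $y$.

Fetches and deliveries are the two kinds of pop event in [1]. Whether they are enabled does not depend on the values transferred.

A *run* is any finite sequence of steps executable from the initial state. It is *complete* if it ends with empty queues. Every run extends to a complete run by draining the queues.

An *operation* is one executed instance of a command. A load or store has one *access*, a copy has two (its fetch and its delivery), and other operations have none. An access of an issued operation is either *performed* or still *pending*. In both cases its location is known. Two accesses *conflict* if they have the same location and at least one is a write.

**Robustness.** The *events* of a complete run are its steps, with each barrier split into one event per process. Happens-before is the union of three relations on events:

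- *Program order* leads from each issue event to the next issue event of the same process.
- *Conflict order* leads from an access to a later conflicting access, if no write to their location lies between them.
- *Identity* connects the events of one operation, in both directions.

A complete run is *violating* if happens-before has a cycle not contained in the identity relation. A program is *robust* if it has no violating run.

## 3. The graph of a run

For any run $\rho$, complete or not, let $G(\rho)$ be the directed graph whose vertices are the operations of $\rho$. For $u\ne w$, it has an edge $u\to w$ if either of the following holds:

- **(P)** Some process issues $u$ and later issues $w$.
- **(C)** A performed access $a$ of $u$ conflicts with an access of $w$ that is performed after $a$ **or is still pending**.

Thus a conflict is recorded as soon as its direction is certain.

**Lemma 2.** *A program is non-robust if and only if $G(\rho)$ has a cycle for some run $\rho$.*

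*Proof.* Extending a run never removes an edge, and every run can be completed. So it suffices to show that a complete run is violating exactly when its graph has a cycle.

Every happens-before pair within one operation is an identity pair. This includes the fetch and delivery of a copy with $x=y$. Every pair between different operations gives an edge of $G$. Hence a violating cycle projects to a closed walk of positive length in $G$.

Conversely, each edge $u\to w$ of $G$ gives a happens-before path from an event of $u$ to an event of $w$. For (P), follow the issue events of the process. For (C), follow the intervening writes to the location. Identity edges join these paths. So a cycle of $G$ gives a happens-before cycle through more than one operation. ∎

## 4. One stalled queue suffices

Let $f$ be an access of a copy $v$. We say that the following accesses *wait for $f$*:

- if $f$ is a fetch, both accesses of $v$ and of every later copy in its channel;
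- if $f$ is a delivery, the deliveries of $v$ and of every later copy in its channel.

By the FIFO discipline, none of these can be performed while $f$ is pending.

A run is **stalled at $f$** if the steps of each operation are consecutive and the pending accesses are exactly those that wait for $f$. In other words, one queue is never served from $f$ onwards, and everything else happens immediately.

**Theorem 3.** *A program is non-robust if and only if it has a run $\pi$, stalled at an access $f$ of a copy $v$, such that $G(\pi)$ contains a path*

$$v=u_0\to u_1\to\dots\to u_k,\qquad k\ge 1,$$

*where $u_0,\dots,u_k$ are issued in this order and $u_k$ performs an access that conflicts with $f$.*

*Proof.* Given such a run, $f$ is pending, so (C) gives the edge $u_k\to v$. This closes a cycle, and Lemma 2 applies.

Conversely, suppose the program is non-robust.

**Step 1: take the first cycle.** By Lemma 2, there is a shortest run $\rho e$ with a cyclic graph. Here $e$ is the last step; let $u$ be its operation. This step creates only two kinds of edge:

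- (a) If $e$ issues $u$, it creates edges into the new vertex $u$.
- (b) If $e$ performs an access, it creates edges from $u$ to operations with a conflicting pending access.

A fetch or delivery creates no edge into $u$, because that access already counted in (C) while it was pending.

Let $H$ be $G(\rho)$ together with the vertex $u$ and the edges (a). Then $H$ is acyclic: $G(\rho)$ is acyclic, and we have at most added a sink. Note also that every (C)-edge of $H$ starts at an access performed in $\rho$.

A simple cycle of $G(\rho e)$ leaves $u$ at most once. It therefore consists of one edge $u\to v$ of kind (b) and a path from $v$ to $u$ in $H$. Let $f$ be a pending access of $v$ that conflicts with $e$. Since it has a pending access, $v$ is a copy.

**Step 2: sort.** List the operations in a topological order of $H$. Replace each operation by its issue step, followed for a copy by its fetch and delivery. Omit the accesses that wait for $f$. Call the resulting sequence $\pi$. Each step keeps the program transitions, channel and locations that its operation has in $\rho e$.

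By (P), each process, and hence each channel, has its operations in the same order as in $\rho e$. So $\pi$ respects the FIFO discipline. The omitted accesses are pending in $\rho e$, because $f$ is. Hence $\pi$ contains every step of $\rho e$, and possibly further fetches and deliveries. Moreover:

> $(\ast)$ If $a$ is performed in $\rho$ and $b$ is any access conflicting with $a$, then $b$ is performed before $a$ in $\pi$ if and only if it is performed before $a$ in $\rho$.

If $a$ and $b$ belong to the same copy, this holds because a fetch precedes its delivery in both sequences. Otherwise, (C) gives an edge of $H$ between their operations. It leads from $b$'s operation to $a$'s if $b$ is performed before $a$ in $\rho$, and the other way if not. The sequence $\pi$ respects this edge, which proves $(\ast)$.

**Step 3: replay.** We show by induction along $\pi$ that each step is executable as labelled, and that each step belonging to $\rho$ reads and writes the same values as in $\rho$.

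- Consider an issue step. The earlier issue steps of each participating process are the same as in $\rho e$, and they all belong to $\rho$. By induction, the process has the same control state and registers as before this step in $\rho e$. So the command is enabled and its expressions have the same values.
- A fetch or delivery is enabled because $\pi$ respects the FIFO discipline.
- A load or fetch belonging to $\rho$ is preceded by the same writes to its location as in $\rho$, by $(\ast)$. These writes belong to $\rho$, so by $(\ast)$ they also occur in the same order. By induction, it reads the same value as in $\rho$.
- A delivery belonging to $\rho$ writes the value read by its fetch, which also belongs to $\rho$. So this value is unchanged.

Thus $\pi$ is a run, and by construction it is stalled at $f$.

Finally, every edge of $H$ goes forward in $\pi$ and is an edge of $G(\pi)$. This is clear for (P). For (C), the source access is performed in $\rho$, hence in $\pi$, where it precedes all steps of the target operation. So the path from $v$ to $u$ survives and follows issue order. Its last operation $u$ performs $e$, which conflicts with $f$. ∎

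**Example.** In the running example of [1], each of two processes copies its $x$ to the other's $y$, passes a barrier, and loads its own $y$. Stall the delivery of process 2's copy. The path is

$$\text{copy of process 2}\ \to\ \text{barrier}\ \to\ \text{load of process 1},$$

and this load conflicts with the stalled delivery.

**Corollary 4 (locality).** *Every non-robust program has a violating run in which all copies outside one channel are fetched and delivered immediately after their issue.*

*Proof.* Drain the stalled channel at the end of $\pi$. The cycle persists, so this complete run is violating by the proof of Lemma 2. ∎

Neither Theorem 3 nor Corollary 4 uses the finiteness of $D$.

## 5. Proof of Theorem 1

### Upper bound

The following nondeterministic algorithm guesses the run and the path of Theorem 3 together. It stores the control states, registers and memory, but no queues.

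1. Execute operations one at a time, performing all their accesses immediately.
2. On issuing some copy $v$, guess one of its accesses $f$. Record its channel, its location, and whether it is a fetch or a delivery. Starting with $v$, skip all accesses that wait for $f$ and perform the others immediately. Make $v$ the *current* operation.
3. Continue the execution. After each further operation $w$, optionally make $w$ current, provided that it shares a process with the current operation, or that one of its accesses (performed or skipped) conflicts with a performed access of the current operation.
4. Accept if an operation made current in item 3 has performed an access that conflicts with $f$.

A request in the stalled queue is never served, and no command inspects a queue. Discarding such requests therefore has no effect on the execution, and the algorithm simulates exactly the stalled runs. The test in item 3 is exactly the condition "(P) or (C)" for an edge from the current operation to the later operation $w$. By Theorem 3, the algorithm can accept if and only if the program is non-robust.

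For the current operation, it suffices to store its process (or "all", for a barrier) and at most two accesses. Each access needs a location, a read/write bit and a performed/skipped bit. Together with the record of $f$, this takes $O(\log n)$ bits. The control states, registers, memory and expression evaluation take polynomial space.

So non-robustness is in NPSPACE = PSPACE. Since PSPACE is closed under complement, robustness is in PSPACE.

### Lower bound

As in [1], we place a violation behind a hard reachability question. We give the reduction directly.

Let $L\in\mathrm{PSPACE}$ be decided by a deterministic one-tape machine $M$. On input $z$, it stays within cells $1,\dots,s$, where $s$ is polynomial in $|z|$. We build a program with $N=1$ and $D=\{0,1\}$.

For each cell $i$ and tape symbol $\gamma$, a register $r_{i,\gamma}$ indicates whether cell $i$ contains $\gamma$. A control state $(p,i)$ represents machine state $p$ and head position $i$. The program first sets up the initial tape by assignments and enters $(p_{\rm start},1)$.

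For each machine transition $(p,\gamma)\mapsto(p',\gamma',\delta)$ and each $i$ with $i,i+\delta\in\{1,\dots,s\}$, add a path from $(p,i)$ to $(p',i+\delta)$ labelled

$$\mathtt{assume}(r_{i,\gamma});\qquad r_{i,\gamma}\leftarrow 0;\qquad r_{i,\gamma'}\leftarrow 1.$$

From each state $(p_{\rm reject},i)$, add a path with two commands: copy location $(1,0)$ to $(1,1)$ through queue $0$, and then load $(1,1)$. The construction takes polynomial time.

If $M$ accepts $z$, no run has any access. All edges are then of type (P) and follow issue order, so every graph is acyclic.

If $M$ rejects $z$, some run executes the final load while the copy's delivery is pending. Its graph has a (P)-edge from the copy to the load and a (C)-edge back.

By Lemma 2, the program is robust if and only if $z\in L$. Hence robustness is PSPACE-hard, which completes the proof of Theorem 1. ∎
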